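# The order of conditional independence: sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. and Yu. Makarychev proved that a pair of finite random variables is conditionally independent of some finite order if and only if its joint probability matrix is not a block matrix. We determine how large the order can be. If the nonzero entries are at least $p$, the order is $O(p^{-2})$, for alphabets of any size, and this is optimal. For matrices without zeros, the optimal bound is $\Theta(p^{-1})$. We also show that order $k$ forces maximal correlation at most $k/(k+2)$, and that the constant $2^k$ in the associated entropy inequalities is best possible.

## 1. Introduction

Following Romashchenko [R], a *derivation of length $k$* for a pair $(\alpha,\beta)$ is a sequence of jointly distributed finite-valued pairs $(\alpha_i,\beta_i)$, $0\le i\le k$, such that:

- $(\alpha_0,\beta_0)$ has the law of $(\alpha,\beta)$;
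- for $i<k$, the variables $\alpha_i,\beta_i$ are independent given $\alpha_{i+1}$, and also given $\beta_{i+1}$;
- $\alpha_k$ and $\beta_k$ are independent.

Let $\operatorname{ord}P$ be the least such $k$, where $P$ is the joint probability matrix. We delete zero rows and columns and view $P$ as a weighted bipartite graph. "Not a block matrix" then means "connected".

### Previous results

Romashchenko [R] proved that a derivation of length $k$ implies, for every $\gamma$,
$$H(\gamma)\le 2^k\big(H(\gamma|\alpha)+H(\gamma|\beta)\big).\tag{1}$$
Makarychev and Makarychev [MM] strengthened this to
$$I(\gamma:\alpha\beta)\le 2^k\big(I(\gamma:\alpha|\beta)+I(\gamma:\beta|\alpha)\big).\tag{2}$$
Their main theorem is that $\operatorname{ord}P<\infty$ if and only if $P$ is connected. The proof uses a density argument, and no general bound on the order is stated. For
$$D_p=\begin{pmatrix}1/2-p&p\\p&1/2-p\end{pmatrix},$$
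their arguments place the order between $\Omega(\log(1/p))$ and $O(1/p)$ as $p\to0$.

Later work treats related questions. Csirmaz [C] proved the Gács–Körner theorem without derivations. Matveev and Romashchenko [MR] gave spectral bounds for the Ingleton expression. Csirmaz and Csirmaz [CC] studied the Ingleton region, which concerns a single derivation step. To my knowledge, the bounds on the order in [MM] have not been improved.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, if the entries of $P$ that are at least $p>0$ connect all rows and columns, then
$$\operatorname{ord}P\le C/p^2.$$
Conversely, the uniform distribution on the edges of a path with $N=1/p\ge3$ edges has order at least $4/(\pi^2p^2)-2$.

Let $\rho(\alpha,\beta)$ be the maximal correlation, that is, the supremum of the correlations of $f(\alpha)$ and $g(\beta)$.

**Theorem 2.** A derivation of length $k$ implies $\rho\le k/(k+2)$. Equivalently,
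$$\operatorname{ord}P\ge \frac{2\rho}{1-\rho}.$$
This remains true if real-valued variables are allowed. In that setting, Gaussian pairs attain equality for every $k$.

In particular, $\operatorname{ord}D_p\ge 1/(2p)-2$, which closes the exponential gap in [MM].

Define the *erasure pair* $E_{\theta,\mu}=(1-\theta)\operatorname{diag}\mu+\theta\,\mu\otimes\mu$.

**Theorem 3.** Let $P$ have marginals $\mu,\nu$, with $\mu_*=\min\mu\le1/2$. If $P\ge\theta\,\mu\otimes\nu$ entrywise, where $\theta>0$, then
$$\operatorname{ord}P\le 48/\theta+\log_2\log_2(1/\mu_*)+3.$$
For every such $\mu$ and every $\theta\le1/2$, the pair $E_{\theta,\mu}$ attains this bound up to an absolute factor.

If all entries are at least $p$, we may take $\theta=p$, and $\mu_*\ge p$. Together with $D_p$, this shows that the worst order for matrices without zeros is $\Theta(1/p)$.

**Theorem 4.** For every $k$, the constant $2^k$ in (1) and (2) is optimal, even for bits.

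The main work is the upper bound in Theorem 1, proved in Sections 5–10. We do not optimize $C$.

## 2. Tools

We use two facts from [MM].

**(F1)** Passing the two components through channels with independent private randomness does not increase the order: keep the rest of the derivation. We call this *local randomization*.

**(F2)** The order of a product of independent pairs is at most the maximum of their orders: take the product of the derivations, padded with constants.

Let $Q$ be a symmetric law of $(u,v)$ with marginal $\mu$, and let $K$ be a Markov kernel. Put
$$T(du,da,db)=\mu(du)K(u,da)K(u,db).$$
We call the law of $(a,b)$ the *offspring pair*. A *link* from $Q$ to $T$ is a law of $(u,v,a,b)$, symmetric in $u,v$, with $(u,v)\sim Q$ and $(u,a,b)\sim T$. For finite alphabets, a link shows that the offspring pair has order at most $\operatorname{ord}Q+1$.

**Lemma 5.** Let $u$ be discrete. Suppose a nonnegative measure $N$, symmetric in $u,v$, has $(u,a,b)$-marginal at most $T$, and $(u,v)$-marginal at least $Q$ off the diagonal. Then a link exists.

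*Proof.* For $u\ne v$, scale $N(u,v,\cdot)$ down to mass $Q(u,v)$. Then set $N(u,u,\cdot)=T(u,\cdot)-\sum_{v\ne u}N(u,v,\cdot)$. This is nonnegative and has mass $Q(u,u)$. ∎

## 3. Maximal correlation

*Proof of Theorem 2.* Suppose $\alpha,\beta$ are independent given each of $\alpha^*,\beta^*$, and put $\rho^*=\rho(\alpha^*,\beta^*)$. Take $f(\alpha),g(\beta)$ with mean $0$, variance $1$ and correlation $c>0$. Define
$$F=\mathbb E[f+g\mid\alpha^*],\qquad G=\mathbb E[f+g\mid\beta^*],\qquad S=\mathbb EF^2+\mathbb EG^2.$$
Conditional independence gives
$$\mathbb EF^2\ge4\,\mathbb E\big[\mathbb E(f|\alpha^*)\,\mathbb E(g|\alpha^*)\big]=4c,$$
and likewise for $G$. By Cauchy–Schwarz,
$$S=\mathbb E[(f+g)(F+G)]\le\sqrt{2(1+c)}\sqrt{(1+\rho^*)S}.$$
Hence $8c\le S\le2(1+c)(1+\rho^*)$, so $\rho\le(1+\rho^*)/(3-\rho^*)$. Induction gives $\rho\le k/(k+2)$.

For equality, take standard Gaussians $\alpha,\beta$ with correlation $\rho=k/(k+2)$, where $k\ge1$. With an independent standard Gaussian $Z$, put
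$$\alpha^*,\beta^*=\frac{\sqrt\rho}{1+\rho}(\alpha+\beta)\pm\sqrt{\frac{1-\rho}{1+\rho}}\,Z.$$
Each has variance $1$ and covariance $\sqrt\rho$ with both $\alpha$ and $\beta$. Conditioning on either therefore makes $\alpha,\beta$ independent. Their correlation is $(3\rho-1)/(1+\rho)=(k-1)/(k+1)$, so we may iterate. ∎

*Lower bound in Theorem 1.* On the path $0,\dots,N$, the function $\cos(\pi j/N)$ is an eigenfunction of simple random walk with eigenvalue $\cos(\pi/N)$. Its restrictions to the two sides show that $\rho\ge\cos(\pi/N)$. Thus
$$\operatorname{ord}P\ge\sin^{-2}\!\big(\pi/(2N)\big)-2\ge4N^2/\pi^2-2.\qquad∎$$

## 4. Bits and matrices without zeros

We use a biased version of the recursion in [MM, Lemma 2]. Consider a symmetric pair of bits with
$$q=\Pr(u=1)\le\tfrac12,\qquad d=\Pr(u=v=1)\in(0,q),\qquad \eta=(q-d)/d.$$
Put $x=\sqrt{d/q}$, and let $z\le1/2$ solve $(1-q)z(1-z)=qx(1-x)$. Then $z\le\min(x,1-x)$.

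Define a binary kernel by $K(1,1)=x$ and $K(0,1)=z$. We have $T(1,a,b)\le T(0,a,b)$ whenever $(a,b)\ne(1,1)$. These three entries of $T(1,\cdot)$ sum to $q-d=Q(1,0)$, so Lemma 5 gives a link. The offspring parameters satisfy
$$q'=qx+(1-q)z\le q,\qquad d'=d+(1-q)z^2\in[d,2d],\qquad q'-d'=2qx(1-x).$$
Consequently $\eta'\le2(\sqrt{1+\eta}-1)$. This implies
$$\eta'/4\le\sqrt{\eta/4},\qquad\text{and}\qquad 1/\eta'\ge1/\eta+1/8\ \text{ if }\eta\le8.\tag{3}$$
Start with independent Bernoulli$(q)$ bits. After $k$ steps we have a pair of order at most $k$ with
$$q^2\le d_k\le q_k\le q,\qquad d_k\le2^kq^2,\qquad \eta_k\le4(4q)^{-2^{-k}}.\tag{4}$$

*Proof of Theorem 4.* For this pair, let $\gamma$ be the indicator of $\alpha=\beta=1$. Fix $k$ and let $q\to0$. Then
$$H(\gamma)\ge d_k\big(2\log_2(1/q)-k\big),$$
$$H(\gamma|\alpha)=H(\gamma|\beta)\le d_k\log_2\!\big(e(1+\eta_k)\big)\le d_k\big(2^{-k}\log_2(1/q)+O(1)\big).$$
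So no constant below $2^k$ works in (1). Since $\gamma$ is a function of $(\alpha,\beta)$, inequality (2) coincides with (1) here. ∎

*Proof of Theorem 3.* We use the standard correlated sampling device of taking the first accepted proposal (see [H]). Order the values of $\alpha$ and put
$$m_u=\frac{\mu(u)}{4-\sum_{v<u}\mu(v)}\in[\mu_*/4,\,1/4].$$
Let $\eta=\theta/6$ and $k=\lceil\log_2\log_2(1/\mu_*)\rceil+\lceil8/\eta\rceil$. By (4) and continuity, some $q\in[m_u,\sqrt{m_u}]$ gives $q_k=m_u$. By (3) and (4), the resulting pair has $\eta_k\le\eta$.

Form $J$ rounds, each containing an independent such pair for every label $u$, in order. Two parties read their respective bits. Each outputs the label of its first $1$, or a private sample from $\mu$ if it sees none. A round that is reached outputs $u$ with probability $\mu(u)/4$, so both outputs have law $\mu$. By (F1) and (F2), their joint law $Q$ has order at most $k$.

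Consider the first position where either party sees a $1$. The probability that it has label $u$ and that only the first party sees a $1$ is at most $\eta\mu(u)$. The second party then outputs $v$ with probability at most $\frac43\mu(v)$. Hence, for $u\ne v$ and large $J$,
$$Q(u,v)\le\big(\tfrac83\eta+(3/4)^J\big)\mu(u)\mu(v)\le\tfrac\theta2\mu(u)\mu(v).$$

Take $K(u,\cdot)=(1-\theta/2)\delta_u+(\theta/2)\mu$. For $u\ne v$, put mass $\frac\theta4\mu(u)\mu(v)$ on each of $(a,b)=(u,v),(v,u)$ and apply Lemma 5. The offspring pair is $E_{\theta',\mu}$ with $\theta'=\theta-\theta^2/4$, and it has order at most $k+1$.

The matrix $P'=(P-\theta'\mu\otimes\nu)/(1-\theta')$ is a law with marginals $\mu,\nu$. Passing the second component of $E_{\theta',\mu}$ through the channel $P'(\beta|\alpha)$ produces $P$. This proves the upper bound.

For sharpness, $E_{\theta,\mu}$ has $\rho=1-\theta$, so its order is at least $2/\theta-2\ge1/\theta$. Next, let $\gamma$ indicate that both components equal a fixed least likely value. Then $H(\gamma)\ge\frac{\mu_*}{2}\log_2(1/\mu_*)$ and $H(\gamma|\alpha)=H(\gamma|\beta)\le\mu_*$. By (1), the order is at least $\log_2\log_2(1/\mu_*)-2$. ∎

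## 5. Reduction of Theorem 1 to one pair

A *uniform pair of cost $k$* is a symmetric pair $(U,U')$ with uniform marginals on $[0,1]$, obtained by local randomization from a finite pair of order at most $k$.

Every symmetric pair on a finite ordered set gives a uniform pair: replace each value by a private uniform point of its quantile interval. We call this *quantile randomization*.

**Proposition 6.** For every $W\ge1$ there is a uniform pair of cost $O(W^2)$ with $|U-U'|\le1/W$ almost surely.

*Proof of Theorem 1 from Proposition 6.* Choose a spanning tree whose edges have weight at least $p$. Give each vertex the mass $\mu(v)=\frac12\sum_{e\ni v}P(e)$, where the sum is over all edges of the graph.

Walk around the tree, traversing each edge twice, and omit the final return. Each vertex $v$ is visited $\deg(v)$ times, where $\deg$ is the tree degree. Partition $[0,1]$ into consecutive intervals, one per visit, of lengths $\mu(v)/\deg(v)\ge p/2$.

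Apply the resulting map from $[0,1]$ to vertices to the pair of Proposition 6, with $W=4/p$. We obtain a symmetric law $Q$ with marginal $\mu$ and order $O(p^{-2})$. Its off-diagonal support consists of tree edges, and $Q(x,y)\le2/W=p/2$ on each.

Now divide the mass of each edge $e=\{x,y\}$ of $P$ among four values of $(\alpha^*,\beta^*)$:

- give mass $Q(x,y)$ to each of $(x,y)$ and $(y,x)$;
- give mass $P(e)/2-Q(x,y)$ to each of $(x,x)$ and $(y,y)$.

Then $(\alpha^*,\beta^*)\sim Q$. Each of $\alpha^*,\beta^*$ is an endpoint of the edge $(\alpha,\beta)$, so conditioning on it makes one of $\alpha,\beta$ constant. Therefore $\operatorname{ord}P\le\operatorname{ord}Q+1$. ∎

To prove Proposition 6, we first construct a pair at bounded distance whose marginal has long exponential tails. We then spread this marginal to width $W$ in $O(W^2)$ steps, keeping the distance bounded. Strict log-concavity of the marginals provides the room needed to make each link exact.

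## 6. A pair with long exponential tails

**Lemma 7.** For $\eta>0$ and $X\ge1$ there is a uniform pair of cost $O_\eta(X)$ with
$$|U-U'|\le\eta\min(U,1-U)+e^{-X}.$$

*Proof.* Fix $\lambda\in(0,1)$. Constants in this proof may depend on $\lambda$. For a small $c\in(0,1/4]$, put $L_t=\frac12+ct$ and
$$S_t(x)=1\quad(x\le0),\qquad S_t(x)=\left(\frac{\lambda^x-\lambda^{L_t}}{1-\lambda^{L_t}}\right)_+^2\quad(x\ge0).$$
We have $S_{t+1}(x+1)\le S_t(x)\le S_{t+1}(x)$. Hence there is a walk $Z_t\in t+2\mathbb Z$, with steps $\pm1$, such that $\Pr(Z_t>x)=S_t(x)$ for $x\equiv t+1\pmod 2$. From time $t$ to $t+1$, the mass crossing the edge $[x,x+1]$ is
$$w_x=\begin{cases}S_{t+1}(x)-S_t(x+1),&x\equiv t\quad\text{(upwards)},\\ S_t(x)-S_{t+1}(x+1),&x\not\equiv t\quad\text{(downwards)}.\end{cases}$$
Put $\Delta=S_{t+2}-S_t\ge0$. We claim that, for all integers $x\ge0$,
$$w_{x-1}w_{x+1}+2\Delta(x+1)(w_{x-1}+w_x)\le w_x^2.\tag{5}$$

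Let $s=L_t-x$. If $s<1/2$, then $w_{x+1}=\Delta(x+1)=0$, so (5) holds. In general, differentiating $S_t$ with respect to $\lambda^{L_t}$ gives $\Delta(x)=O(c\lambda^{2x+s})$. Therefore
$$w_x=\frac{\lambda^{2x}}{(1-\lambda^{L_t})^2}\big(f(s)+O(c\lambda^s)\big),\qquad f(s)=(1-\lambda^s)_+^2-(\lambda-\lambda^s)_+^2.$$
The function $f$ is $C^1$. It equals $(1-\lambda^s)^2$ on $(0,1]$ and $(1-\lambda)(1+\lambda-2\lambda^s)$ on $[1,\infty)$, so it is strictly log-concave on $(0,\infty)$. It follows that, for some $c_1>0$,
$$f(s)^2-f(s-1)f(s+1)\ge c_1\lambda^s\qquad(s\ge1/2).$$
For $s\ge2$ this is a direct expansion, and on $[1/2,2]$ it follows by compactness. Taking $c$ small proves (5). At $x=0$, the value $w_{-1}=0$ only helps.

Let $Q_{t+1}$ be the offspring pair of the step $Z_t\to Z_{t+1}$. Its nonzero off-diagonal entries are, up to symmetry,
$$Q_{t+1}(z-1,z+1)=\frac{w_{z-1}w_z}{w_{z-1}+w_z},\qquad z\equiv t.$$
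For the next step,
$$T(z-1,z,z)=\frac{(w_{z-1}+\Delta(z-1))^2}{w_{z-2}+w_{z-1}},\qquad T(z+1,z,z)=\frac{(w_z-\Delta(z+1))^2}{w_z+w_{z+1}}.$$
By (5) at $z-1$ and at $z$, both are at least $Q_{t+1}(z-1,z+1)$. Assigning that mass to $(a,b)=(z,z)$ gives a link by Lemma 5. Since $Q_1$ is a point mass, $\operatorname{ord}Q_t\le t$.

For odd $t$, the distribution function of $(Z_t-1)/2$ is within $O(\lambda^{L_t})$ of the geometric one with ratio $\xi=\lambda^4$. Apply this rescaling to two independent copies of $Q_t$ and subtract componentwise. The new pair has order at most $t$, and its components differ by at most $2$. Its marginal distribution function is within $O(\lambda^{L_t})$ of that of the law proportional to $\xi^{|j|}$ on $\mathbb Z$. Quantile randomization therefore gives
$$|U-U'|\le5(1-\xi)\xi^{-3}\min(U,1-U)+O(\lambda^{L_t}).$$
Choose $\lambda$ close to $1$, and then $t=O_\eta(X)$. ∎

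## 7. Slowly spreading densities

From now on, $\epsilon$ is a sufficiently small constant with $1/\epsilon$ an integer, $W$ is an even integer sufficiently large in terms of $\epsilon$, and
$$n=2W^2/\epsilon.$$
In Sections 7–9, the constants in $O$, $\lesssim$ and $\asymp$ are absolute. In particular, they do not depend on $\epsilon$ or $W$. Primes denote spatial derivatives.

**Lemma 8.** There are smooth even probability densities $\mu_t=e^{-y_t}$, $t=0,\dots,n$, with distribution functions $F_t$, having the following properties. Write $y=y_t$, $\kappa=y''/2$ and $V=(F_{t+1}-F_t)/\mu_t$.

- **(a)** $\kappa>0$ and $|y'|+\kappa=O(\epsilon)$. Changing $x$ and $t$ by $O(1)$ changes $\kappa$ by a factor $1+O(\epsilon)$.
- **(b)** $|y_{t+1}-y_t|+V^2+|Vy'|+|V'|=O(\epsilon\kappa)$ for $t<n$.
- **(c)** $\kappa\ge W^{-4}$ for $|x|\le4n$.
- **(d)** The derivative of $\log(F_0/(1-F_0))$ is $\asymp\epsilon$ everywhere.
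- **(e)** $\mu_n=O(1/W)$ and $1-F_n(2W)=O(1/W)$.

*Proof.* Let $A$ be a large absolute constant. Until we fix it, implied constants do not depend on it. Put $D=(AW^2/\epsilon)^{1/3}$, so that $1/\epsilon\le D\le W$. Define
$$\sigma(z)=\sqrt{z^2+D^2},\qquad q=z+\sigma,\qquad g=\epsilon W^{-2}q(q+D).$$
We have $q'=q/\sigma$ and $q''=D^2/\sigma^3$. Also $q\asymp D^2/\sigma$ for $z\le0$, and $q\asymp\sigma$ for $z\ge0$. Hence
$$g\asymp\begin{cases}A/\sigma,&z\le0,\\ \epsilon\sigma^2/W^2,&z\ge0,\end{cases}\qquad g'\asymp\frac g\sigma,\qquad g''\asymp\frac g{\sigma^2},\qquad |g'''|\lesssim\frac g{\sigma^3}.$$
In particular, $g\sigma\gtrsim A$, and $g''(z_1)\lesssim g''(z_2)$ whenever $z_1\le z_2$.

For real $t\in[0,n]$, put
$$s=-W+\epsilon t/W,\qquad G(x)=\int_{-x-s}^{x-s}g(z)\,dz.$$
Dots denote time derivatives. For $0\le x\le4W$, write $g,\sigma$ for their values at $x-s$. Then $\sigma\lesssim W$ and
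$$\begin{gathered}G'\asymp g\lesssim\epsilon,\qquad \min(x,\sigma)\frac g{\sigma^2}\lesssim G''\lesssim\frac g\sigma,\qquad |G'''|\lesssim\frac g{\sigma^2},\qquad |G''''|\lesssim\frac g{D\sigma^2},\\ |\dot G|\lesssim\epsilon\min(G'',g/W),\qquad |\dot G'|\lesssim\frac{\epsilon g}{W\sigma}.\end{gathered}\tag{6}$$
For the lower bound on $G''=\int g''$, integrate over the last $\min(x,\sigma)/2$ of the range. For $|\dot G|\lesssim\epsilon G''$, use $\dot G=-(\epsilon/W)\int g'$ and $g'\lesssim Wg''$ throughout the range.

Fix a smooth cutoff $\chi$ equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. Fix a smooth convex $\psi$ that vanishes on $[0,2]$ and has $\psi''(z)=M/z^2$ for $z\ge3$, where $M$ is a large absolute constant. Define an odd function by
$$Y(x)=\chi(x/W)G(x)+\epsilon W\psi(x/W)\qquad(x\ge0),$$
and set $F_t=1/(1+e^{-Y})$. The estimates below show that $Y$ is an increasing bijection of $\mathbb R$.

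Put $\Phi(Y)=2\log(2\cosh(Y/2))$. Then $\Phi'=\tanh(Y/2)$ and $|\Phi'''|\le\Phi''\asymp e^{-|Y|}$. We have
$$\begin{aligned}y&=\Phi(Y)-\log Y',\\ y''&=\Phi''Y'^2+\Phi'Y''-(\log Y')'',\\ y'''&=\Phi'''Y'^3+3\Phi''Y'Y''+\Phi'Y'''-(\log Y')'''.\end{aligned}$$
Let $\tilde V=\dot F/\mu=\dot Y/Y'$. We shall show that $y''>0$ and
$$|y'|+y''\lesssim\epsilon,\qquad |y'''|+|\dot y|+\tilde V^2+|\tilde Vy'|\lesssim\epsilon y''.\tag{7}$$

*The range $0\le x\le2W$.* Here $Y=G$. By (6), the first three derivatives of $\log Y'$ are $O(\sigma^{-1})$, $O(\sigma^{-2})$ and $O(\sigma^{-2}/D)$.

Put $B=\Phi''Y'^2+\Phi'Y''$. If $Y\le\log A$, its first term is $\gtrsim A/\sigma^2$. Since $Y\le2xg$, we also have $Y''\gtrsim\min(Y,A)/\sigma^2$. So if $Y>\log A$, its second term is $\gtrsim(\log A)/\sigma^2$. We can therefore fix $A$ so that
$$y''\asymp B\gtrsim\sigma^{-2}.$$
The first part of (7) follows from (6). The four terms of $y'''$ are respectively $O(\epsilon B)$, $O(B/\sigma)$, $O(\epsilon\sigma^{-2})$ and $O(\sigma^{-2}/D)$. Both $\dot y$ and $\tilde Vy'$ equal
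$$\Phi'\dot Y+O\big(\epsilon/(W\sigma)\big)=O(\epsilon B).$$
Finally, $\tilde V=O(\epsilon/W)$. This proves (7) in this range.

*The range $x\ge2W$.* On $[2W,4W]$ we have $\sigma\asymp W$ and $g\asymp\epsilon$. For $M$ large, (6) gives, for all $x\ge2W$,
$$Y\asymp\epsilon x,\qquad Y'\asymp\epsilon,\qquad Y''\asymp\epsilon W/x^2,\qquad |Y'''|+|Y''''|\lesssim Y''/W.$$
Thus $y''=(1+o(1))Y''$ and $y'''=o(Y'')$, uniformly as $W\to\infty$. Time derivatives vanish beyond $4W$. On $[2W,4W]$ we have $\dot Y=O(\epsilon^2/W)$ and $\dot Y'=O(\epsilon^2/W^2)$. Again (7) follows.

*Integer times.* By (7), $y''$ changes by a factor $1+O(\epsilon)$ over bounded distances. So the second difference $y(x+1)-2y(x)+y(x-1)$ equals $(1+O(\epsilon))y''$. Its time derivative is $O(\epsilon y'')$, which proves (a).

Using first differences in the same way, $y'$ changes by $O(\kappa)$ in unit time. Integrating (7) over $[t,t+1]$ now bounds the first three terms in (b). The last follows from $V'=\mu_{t+1}/\mu_t-1+Vy'$.

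The lower bounds on $y''$ give (c). At $t=0$ we have $s=-W$, so $Y'\asymp\epsilon$ everywhere, which is (d). At $t=n$, the even log-concave density has maximum $Y'(0)/4=g(-W)/2=O(1/W)$. Also $Y(2W)\asymp\epsilon W$. This gives (e). ∎

## 8. The kernels

Let $h=W^{-40}$, and call the intervals $[jh,(j+1)h)$ *cells*. Fix $t<n$ and put
$$R=1+2th=1+o(1),\qquad r=R+h.$$
Write $f\approx g$ for $f=(1+O(\epsilon\kappa))g$. The points in each local estimate are at bounded distance from one another. By Lemma 8(a), $\mu=\mu_t$ and $\kappa$ vary between them by factors $1+O(\epsilon)$. Note also that $V=O(\epsilon)$.

We first construct a joint density with marginals exactly $\mu_t$ and $\mu_{t+1}$. Let
$$\phi=\sqrt\mu,\qquad c(u)=\frac{\phi(u)}{\int_{u-r}^{u+r}\phi},\qquad \Gamma^0(u,a)=c(u)\phi(u)\phi(a)\mathbf 1_{|a-u|\le r}.$$
The first marginal of $\Gamma^0$ is $\mu$. Under this law $\mathbb E[a-u\mid u]=O(\epsilon)$, so
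$$(\log c)'(u)=\tfrac12\mathbb E[y'(a)-y'(u)\mid u]=O(\epsilon\kappa).$$
Thus $\Gamma^0(u,a)\approx\Gamma^0(a,u)$. Let $F^0$ be the distribution function of the second marginal. Then $(F^0)'\approx\mu$, and
$$F_t(x)-F^0(x)=\Pr(u\le x<a)-\Pr(a\le x<u)=O(\epsilon\kappa\mu).$$
Consequently, $E=F_{t+1}-F^0$ satisfies
$$E=V\mu+O(\epsilon\kappa\mu),\qquad E'=O(\epsilon\kappa\mu).$$

With the probability density $\zeta(x)=\frac3{4r^3}(r^2-x^2)_+$, define
$$\Gamma(u,a)=\Gamma^0(u,a)+\partial_a\big[E(a)\zeta(a-u)\big].$$
The added term integrates to $0$ in $a$, and to $E'(a)$ in $u$. So the marginals of $\Gamma$ are $\mu_t$ and $\mu_{t+1}$.

Put $\tau=-3V/r^2$. Near any point $x$, for $|a-u|<r$, we have $\Gamma^0=\frac{\mu(x)}{2r}(1+O(|y'(x)|+\kappa))$. Lemma 8(b) therefore gives
$$\Gamma(u,a)\approx c(x)\phi(u)\phi(a)\big(1+\tau(x)(a-u)\big).\tag{8}$$
In particular, $\Gamma\ge0$.

For $u$ in a cell $I$, define
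$$K_t(u,a)=\frac1{\mu_t(I)}\int_I\Gamma(u',a)\,du'.$$
This kernel maps $\mu_t$ to $\mu_{t+1}$ and depends on $u$ only through its cell. It vanishes for $|a-u|>R+2h$, and is at least $1/3$ for $|a-u|\le1$. Let $T_t$ be its triple law and $Q_{t+1}$ its offspring pair.

We call the function $u\mapsto T_t(u,a,b)$ the *fiber* over $(a,b)$. Put
$$m=\frac{a+b}2,\qquad s=R-\frac{|a-b|}2,\qquad J=[m-s,m+s],\qquad \omega=c^2\mu,$$
where $J$ is empty if $s<0$. Suppose $|m|\le4n-10$, so that $h\le\epsilon\kappa$. By (8) and Taylor's formula for $y$ at $m$,
$$T_t(u,a,b)\approx\omega(m)\big(1-\kappa(R-s)^2\big)\big(1-2\tau(m)(u-m)\big)\qquad(u\in J).\tag{9}$$
On the *boundary layer* $s<|u-m|\le s+2h$, the same estimate holds as an upper bound. Beyond it, the fiber vanishes.

Now let $t\ge1$, and write
$$z=(u+v)/2,\qquad d=|u-v|/2.$$
We apply (9) at time $t-1$ and integrate over the fiber. At that time the parameter $R$ is smaller by $2h$, and $\omega_{t-1}\approx\omega_t$. The linear term integrates to zero, so
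$$Q_t(u,v)=2\omega(z)(R-d)_+\big(1-\kappa d^2+O(\epsilon\kappa)\big)-\mathcal E_0,\qquad 0\le\mathcal E_0\lesssim h\omega.\tag{10}$$

## 9. Exact links

**Lemma 9.** For $1\le t<n$ there is a nonnegative measure $N$ on quadruples $(u,v,a,b)$, symmetric in $u,v$ and supported on $|a-u|,|b-u|\le2$, whose $(u,v)$- and $(u,a,b)$-marginals agree with $Q_t$ and $T_t$ on $\{|u|\le3n\}$.

*Proof.* We couple each fiber with itself and then correct the $(u,v)$-marginal. Every operation has bounded range. We use fibers with $|m|\le3n+100$, apply Step 3 to pairs with $|z|\le3n+50$, and apply Step 4 to blocks in $[-3n-20,3n+20]$. The cutoffs then have no effect on the conclusion.

**Step 1: coupling each fiber with itself.** Put
$$\delta=\epsilon^{1/3},\qquad w(s)=(1-\delta)s^2+\delta^2.$$
For $s>0$, give $\xi\in[-s,s]$ the constant density
$$\omega(m)\big[1-\kappa(m)(R-s)^2-\kappa(m)w(s)\big],$$
and map it to
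$$u=m+\xi-\tau(m)(s^2-\xi^2),\qquad v=m-\xi-\tau(m)(s^2-\xi^2).$$
Call the resulting symmetric measure the *reflection part*. For $s\le0$ there is no reflection part.

The map $\xi\mapsto u$ is a bijection onto $J$, with reciprocal derivative $(1+2\tau\xi)^{-1}\approx1-2\tau(u-m)$. Subtract the marginal of the reflection part from the fiber. By (9), the remainder satisfies
$$\ell(u)=\omega\kappa\big(w(s)+O(\epsilon)\big)>0\qquad(u\in J).$$
On the boundary layer, $0\le\ell\lesssim\omega$. Add the *product part* $\ell(u)\ell(v)/\int\ell$, ignoring zero fibers. The resulting measure $N_0$ has $(u,a,b)$-marginal exactly $T_t$.

**Step 2: the $(u,v)$-density $P_0$ of $N_0$.** Counting both orders of $a,b$, we have $da\,db=4\,dm\,ds$. For the reflection part, $du\,dv=2\,dz\,d\xi$ and $d=|\xi|$. Lemma 8(b) gives $\partial z/\partial m\approx1$ and $\omega(m)\approx\omega(z)$. Its contribution is therefore
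$$2\omega(z)\int_d^R\big[1-\kappa(R-s)^2-\kappa w(s)+O(\epsilon\kappa)\big]\,ds.\tag{11}$$
Here and below, integrals from $d$ to $R$ are zero if $d\ge R$.

For the product part, we first bound the effect of short fibers and boundary layers. In every fiber,
$$\frac{\ell(u)\ell(v)}{\int\ell}\lesssim\frac{\omega}{\delta^2\kappa\max(s,h)}\le\frac{W^5\omega}{\max(s,h)}.$$
For $s\ge h$, this follows by integrating $\ell$ over $J$. For $s<h$, use $\ell\gtrsim\delta^2\kappa\,T_t(\cdot,a,b)$ and the fact that the fiber varies by at most a factor $2$ within each cell.

Fix $(u,v)$. The fibers with $s\le\sqrt h$ contribute $O(W^5\sqrt h\,\omega)=O(W^{-15}\omega)$. The other fibers having $u$ or $v$ in a boundary layer form a set of measure $O(h)$, and so obey the same bound. In all remaining fibers, the boundary layer changes $\int\ell$ by a factor $1+O(W^{-15})$. Their product density on $J^2$ is thus
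$$\omega\kappa\,\frac{w(s)+O(\epsilon)}{2s}.\tag{12}$$
For fixed $s\ge d$, the condition $u,v\in J$ confines $m$ to an interval of length $2(s-d)$. Up to $O(W^{-15}\omega)$, the product part therefore contributes
$$\omega\kappa\int_d^R4(1-d/s)\big(w(s)+O(\epsilon)\big)\,ds.\tag{13}$$
The omitted contribution is nonnegative if $d\ge\sqrt h$.

Add (11) and (13), and subtract (10). We obtain
$$P_0-Q_t=\omega\kappa\int_d^R\big[2d^2-2(R-s)^2+w(s)(2-4d/s)+O(\epsilon)\big]\,ds+\mathcal E,$$
where $|\mathcal E|\lesssim W^{-15}\omega$, and $\mathcal E\ge0$ for $d\ge\sqrt h$. If $w(s)$ were exactly $s^2$, the main integral would be
$$2\int_d^R\big[(s-d)^2-(R-s)^2\big]\,ds=0.$$
For our choice of $w$, it follows that
$$P_0-Q_t=2\delta\kappa\omega\,(R-d)_+\Big[d^2-\tfrac13(R-d)^2+O(\delta)\Big]+\mathcal E.\tag{14}$$
Hence $|P_0-Q_t|\lesssim\delta\kappa\omega$ throughout. Moreover, $P_0\ge Q_t$ on *long pairs*, meaning those with $d\ge R/2$.

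**Step 3: correcting long pairs.** On long pairs with $P_0>0$, multiply $N_0$ by $Q_t/P_0$. By (11) and (14), the removed fraction is $O(\delta\kappa)$ when $d\le R-W^{-7}$.

Within one fiber, pairs with larger $d$ have mass $O(W^{-7}\omega)$, because both points must be within $O(W^{-7})$ of the ends of the fiber. So the marginal $\nu=\nu_{ab}$ of the mass removed from that fiber has total mass $|\nu|\lesssim\delta\kappa\omega$.

Let $\lambda$ be the uniform law on $[m-0.1,m+0.1]$. Restore the marginals of the fiber by adding
$$\nu\otimes\lambda+\lambda\otimes\nu-|\nu|\,\lambda\otimes\lambda.$$
Every affected fiber has $s\ge0.4$, so its product density (12) is $\gtrsim\kappa\omega$. For small $\delta$, this dominates the negative term.

By (14), the measure $\int\nu_{ab}\,da\,db$ has density $O(\delta\kappa\omega)$. The addition therefore changes the $(u,v)$-density by $O(\delta\kappa\omega)$, and only where $|u-v|\le1.2$.

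Call the new measure $N_1$ and its $(u,v)$-density $P_1$. The discrepancy $\Delta=Q_t-P_1$ is symmetric, is $O(\delta\kappa\omega)$, and is supported on $|u-v|\le1.2$. It has zero marginals, since both $Q_t$ and $P_1$ have marginal $\mu_t$. Also, every fiber with $s\ge0.8$ retains density $\gtrsim\kappa\omega$ on $J^2\cap\{|u-v|\le1.4\}$.

**Step 4: removing the remaining discrepancy.** Partition the line into blocks of length $0.1$, and let $\lambda_B$ be the uniform law on a block $B$. For distinct blocks $B,B'$, restrict $\Delta$ to $(B\times B')\cup(B'\times B)$. Let $\nu_B,\nu_{B'}$ be the two parts of the signed marginal of this restriction. Subtract
$$\nu_B\otimes\lambda_B+\lambda_B\otimes\nu_B-\nu_B(B)\,\lambda_B\otimes\lambda_B$$
and the corresponding expression for $B'$. The resulting piece has zero marginals.

After these pieces are removed from $\Delta$, the rest is block diagonal with zero marginals. Hence each of its diagonal blocks has zero marginals as well.

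Thus $\Delta$ is a sum of symmetric pieces with zero marginals and density $O(\delta\kappa\omega)$. Each piece is supported on $I^2$ for an interval $I$ of length at most $1.4$. Only $O(1)$ of these intervals meet any unit interval.

Spread each piece uniformly over the fibers with $s\ge0.8$ and $J\supset I$. These fibers form a set of measure $\gtrsim1$. In any fiber, the total change has zero marginals and density $O(\delta\kappa\omega)$. It is supported where $N_1$ has density $\gtrsim\kappa\omega$. For small $\epsilon$, the corrected measure is therefore nonnegative, and both required marginals are exact. ∎

## 10. Proof of Proposition 6

Fix $\epsilon$ small enough for Sections 7–9. Constants may now depend on it.

For an integer $X$, let $[x]_X$ be the cell of $x$ if $x\in[-X,X)$. Let it be $-\infty$ to the left of this interval and $+\infty$ to the right. Write $[Q]_X$ for the finite pair obtained by applying this map to both components. Put $X_t=3n-2t$.

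**The inductive step.** We claim that, for $1\le t<n$,
$$\operatorname{ord}[Q_{t+1}]_{X_{t+1}}\le\operatorname{ord}[Q_t]_{X_t}+1.\tag{15}$$
Keep the measure of Lemma 9 where at least one of $u,v$ lies in $[-X_t,X_t)$. Where both lie outside, use $Q_t$ and set $a=b=u$. In that case $u,v$ are on the same side, since $|u-v|\le4$.

Given an interior cell of $u$, the variables $a,b$ are independent with law $K_t(u,\cdot)$. Given $[u]_{X_t}=\pm\infty$, both $[a]_{X_{t+1}}$ and $[b]_{X_{t+1}}$ equal $\pm\infty$, just as under $T_t$. The same holds for $v$. This proves (15).

**The initial pair.** Apply Lemma 7 with a small constant $\eta$ and $X=4n$. Put $x=F_0^{-1}(U)$ and $x'=F_0^{-1}(U')$.

If $|x|\le3n$, Lemma 8(d) gives $\min(U,1-U)\ge e^{-n}$. So $|U-U'|\le2\eta\min(U,1-U)$ for large $W$. By Lemma 8(d) again, $|x-x'|=O(\eta)$. By symmetry, the same holds if $|x'|\le3n$.

If both points lie outside $[-3n,3n)$, they are on the same side, and we reset $x'=x$. This preserves symmetry, the marginals, and the values of $[\cdot]_{3n}$.

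Partition the line into blocks of length $1/2$. For each block $B$, take an independent erasure pair $E_{\eta,\mu_B}$, where $\mu_B$ is the conditional law of the cell under $\mu_0$. The two parties find the blocks containing $x$ and $x'$, respectively. Each outputs its own component of the erasure pair for its block.

This defines a symmetric law $Q_0$ on cells, with the marginal induced by $\mu_0$. The two cells lie in equal or adjacent blocks. Since $\mu_0$ is nearly constant on each block, the cells differ with probability $O(\eta)$ given the first cell. Fix $\eta$ so that this probability is at most $1/36$.

Only finitely many erasure pairs affect $[Q_0]_{3n}$, and $\min\mu_B\ge h$. By Lemma 7, Theorem 3, (F1) and (F2),
$$\operatorname{ord}[Q_0]_{3n}=O\big(n+\log\log(1/h)\big)=O(W^2).$$

For distinct cells $i,j$, spread the mass $Q_0(i,j)$ uniformly over $(a,b)\in[z-\frac14,z+\frac14]^2$, where $z$ is the midpoint of their centres. The total density assigned to cell $i$ is at most
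$$4\sum_{j\ne i}Q_0(i,j)\le\mu_0(i)/9.$$
It is supported where $K_0(i,a),K_0(i,b)\ge1/3$. Lemma 5 gives a link from $Q_0$ to $T_0$ at the level of cells. So (15) also holds for $t=0$.

**Conclusion.** Iterating (15) gives $\operatorname{ord}[Q_n]_n=O(W^2)$. Under $Q_n$, the components differ by at most $4$. By Lemma 8(e), their marginal density and both tail atoms are $O(1/W)$. Quantile randomization of $[Q_n]_n$ therefore gives $|U-U'|=O(1/W)$.

Replacing $W$ by a sufficiently large constant multiple proves Proposition 6, and with it Theorem 1. ∎

## References

[C] L. Csirmaz, *A short proof of the Gács–Körner theorem*, arXiv:2306.14718.

[CC] L. Csirmaz and E. P. Csirmaz, *On the structure and geometry of the Ingleton region for pairs of random variables*, arXiv:2612.04559.

[H] T. Holenstein, *Parallel repetition: simplifications and the no-signaling case*, STOC 2007.

[MM] K. Makarychev and Yu. Makarychev, *Conditionally independent random variables*, arXiv:cs/0510029.

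[MR] R. Matveev and A. Romashchenko, *Spectral conditions for the Ingleton inequality*, arXiv:2602.16536.

[R] A. E. Romashchenko, *Pairs of words with nonmaterializable mutual information*, Problems of Information Transmission 36:1 (2000), 1–18.
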